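\documentclass[pre,twocolumn,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{\ensuremath{\vert #1 \rangle}}
\newcommand{\heff}{\ensuremath{h^{\text{eff}}}}
\newcommand{\hin}{\ensuremath{h^{\text{in}}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Many-Qubit Cross Platform Comparison of Quantum Computing Hardware with an Exact Response Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comparing a gate-based quantum computer with a quantum annealer requires a task whose error-free outcome is known on both.
The Q-RBPN protocol uses a linear law between the programmed and observed fields of one qubit. On annealers that law is an empirical trait of noisy hardware, and it does not involve the couplers.
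This work proves an exact linear law for any number of interacting qubits.
If the transverse field of a coherent annealer decays exponentially at rate $\gamma$, then for every Ising program $U$ and every outcome $\sigma$, the probabilities of $\sigma$ under $U$ and $-U$ have ratio $e^{2\beta U(\sigma)}$ with $\beta=\pi/\gamma$.
The law holds for all coupling strengths, graphs and transverse-field amplitudes, and a simple circuit obeys it on gate-based hardware.
It yields a many-qubit protocol (M-RBPN) whose reference values need no classical simulation.
On two qubits, the protocol separates three mechanisms that have identical Q-RBPN curves.
On a connected chip of $N$ qubits with bounded degree and couplings below a size-independent threshold, it measures the response of every field and coupler from two programs and $O(\log N)$ shots.
All results are analytical.
\end{abstract}

\maketitle

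\section{Introduction}

Gate-based quantum computers (QC) can be assessed with a mature set of characterization and verification tools \cite{eisert}.
Few of these tools carry over to quantum annealers (QA), where a standard run starts from a fixed state and ends with a measurement in a fixed basis.
Suau \emph{et al.} \cite{suau} bridged the two models with the Q-RBPN protocol, which builds on earlier single-qubit studies of annealers \cite{nelson,vuffray}.
It programs a field $\hin$ on one qubit, converts the outcome frequencies into an effective field $\heff$, and summarizes the departure from $\heff=\beta\hin$ by a response, a bias and two saturation values.

Two features limit what this comparison can show.
First, it tests no interaction between qubits.
Second, the linear law has a different status on the two platforms.
On QC hardware it describes an error-free device.
On QA hardware it is produced by noise, since an error-free adiabatic annealer would give an infinite $\heff$ for every nonzero input.
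Morrell \emph{et al.} \cite{morrell} later found that such field sweeps do not distinguish thermal fluctuations from longitudinal field noise, and used a time-dependent field to separate them.

Annealers can now be operated coherently \cite{king,deshpande}, so it is natural to look for a reference law that an error-free annealer obeys on interacting programs.
Gyhm \emph{et al.} \cite{gyhm} showed that a fast anneal gives Boltzmann statistics to first order in the program, after a rescaling of the couplers.
They report that the second-order term of their expansion diverges, and they suggest other schedules and resummation as future directions.
Exact output distributions are known for special all-to-all drivers \cite{li,yan}, which differ from the transverse field used in hardware.
Fluctuation relations have also served as benchmarks, with an adiabatic reference on annealers \cite{gardas} and with prepared thermal ensembles on gate-based devices \cite{hahn}.

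The central result of this work is that the linear law extends exactly to every Ising program, provided that the transverse field decays exponentially and the program is compared with its negative.
The output of the anneal is shown to be a Boltzmann weight multiplied by a factor that does not change with the sign of the program.
This factor is the squared modulus of a classical characteristic function, which makes it possible to bound it and to prove that it is local.
The resulting Many-qubit Response, Bias, Positive saturation, Negative saturation (M-RBPN) protocol has the same error-free reference on both platforms.

Several ingredients are borrowed.
The one-qubit case is a known solution of the two-level problem with exponential or $1/t$ coupling \cite{demkov,sinitsyn}.
Continuing the Schr\"odinger equation around its singular point follows Sinitsyn \cite{sinitsyn}, who used this to constrain particular entries of products of scattering matrices.
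The law has the form of the Crooks relation \cite{crooks}, although no thermal state or reversed protocol is involved, and testing a sampler by the slope of a log-ratio of histograms is familiar from molecular simulation \cite{shirts}.
To the best of our knowledge, the outcome-by-outcome law for general transverse-field Ising annealing, its probabilistic representation and its local form are new.

Section~\ref{sec:models} derives the law on both platforms and illustrates it on a pair of qubits.
Section~\ref{sec:chip} turns it into a full-chip protocol with finite-sample guarantees, and Section~\ref{sec:conclusion} discusses the implications.

\section{Many-Qubit Programming Models}
\label{sec:models}

A \emph{program} on $N$ qubits is a real function of $\sigma\in\{-1,+1\}^N$ with no constant term,
\begin{equation}
U(\sigma)=\sum_{S\neq\emptyset}c_S\,\sigma_S,\qquad \sigma_S=\prod_{i\in S}\sigma_i .
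\end{equation}
It takes the place of the input field $\hin$.
For an Ising program, the coefficients $c_S$ are the fields $h_i$ and the couplings $J_{ij}$.
We write $\|U\|=\max_\sigma|U(\sigma)|$ and
\begin{equation}
\ell_i=\sum_{S\ni i}|c_S|,\qquad \Lambda^2=\sum_i\ell_i^2 .
\end{equation}

The device is run with $U$ and with $-U$, giving outcome distributions $P_+$ and $P_-$.
The effective field of an outcome is
\begin{equation}
\heff(\sigma)=\frac12\ln\frac{P_+(\sigma)}{P_-(\sigma)} .
\label{eq:heff}
\end{equation}
For $U=\hin\sigma$ on one unbiased qubit, $P_-(\sigma)=P_+(-\sigma)$, and $\heff(+1)$ is the effective field of Q-RBPN.

This section shows that both platforms can be programmed so that, in the absence of errors,
\begin{equation}
P_\pm(\sigma)=2^{-N}e^{\pm\beta U(\sigma)}\,W(\sigma),
\label{eq:form}
\end{equation}
where $W$ is the same for both signs and satisfies
\begin{equation}
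1-\tfrac12\beta^2\Lambda^2\le W(\sigma)\le1 .
\label{eq:bounds}
\end{equation}
The factor $W$ depends on the platform, but it cancels in Eq.~\eqref{eq:heff}.
Every outcome that can occur therefore obeys
\begin{equation}
\heff(\sigma)=\beta\,U(\sigma).
\label{eq:law}
\end{equation}

\subsection{Theoretical Models}

\subsubsection{Gate-based Quantum Computing}

Grouping the terms of $U$ by their largest index gives
\begin{equation}
U(\sigma)=\sum_{k=1}^N\sigma_k\,f_k(\sigma_1,\dots,\sigma_{k-1}),\qquad |f_k|\le\ell_k .
\end{equation}
Start from $\ket{0}^{\otimes N}$.
For $k=1,\dots,N$, apply $e^{-i\theta_kY/2}$ to qubit $k$, with the angle
\begin{equation}
\theta_k=\cos^{-1}\left(\tanh\beta f_k\right)
\end{equation}
controlled by the earlier qubits on which $f_k$ depends.
A rotation with $d$ such controls takes $2^d$ CNOT gates \cite{mottonen}.
This is the standard circuit \cite{low} for a sigmoid belief network \cite{neal}, and for $N=1$ it is the Q-RBPN circuit.

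To verify Eq.~\eqref{eq:form}, note that qubit $k$ takes the value $\sigma_k$ with conditional probability $e^{\beta\sigma_kf_k}/(2\cosh\beta f_k)$.
Multiplying these probabilities gives Eq.~\eqref{eq:form} with
\begin{equation}
W(\sigma)=\prod_k\operatorname{sech}(\beta f_k),
\label{eq:Wgate}
\end{equation}
which is even in $U$.
Equation~\eqref{eq:bounds} follows from $1-x^2/2\le\operatorname{sech}x\le1$.

\subsubsection{Quantum Annealing}

Consider the closed-system evolution, with $\hbar=1$, under
\begin{equation}
H(t)=-e^{-\gamma t}\sum_i\Gamma_iX_i-U(Z_1,\dots,Z_N),
\label{eq:H}
\end{equation}
where $\gamma>0$ and the amplitudes $\Gamma_i>0$ are arbitrary.
The qubits start at time $t_0$ in the uniform superposition $\ket{+}$ and are measured at time $t_1$.
The ideal anneal is the limit $t_1\to\infty$, $t_0\to-\infty$.
Appendix~\ref{app:finite} shows that the error decays exponentially at both ends.

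Hardware with schedule functions $A(s)$ and $B(s)$ multiplying the two terms can be brought to this form whenever $A/B$ is strictly decreasing.
One chooses $s(t)$ so that $d\ln(A/B)/dt=-\gamma B$ and uses $\int B\,dt$ as the clock.

The factor $W$ is built from a classical process.
Let $\eta_i(y)$, $y\ge0$, be independent signs that start at $+1$ and flip at Poisson rate $\Gamma_i$.
Let $\eta_S=\prod_{i\in S}\eta_i$, and define
\begin{align}
\Theta_S&=\int_0^\infty\big(\eta_S(y)-\E\,\eta_S(y)\big)\frac{dy}{y},\label{eq:Theta}\\
\Phi_\sigma&=\frac1\gamma\sum_Sc_S\,\sigma_S\,\Theta_S .\label{eq:Phi}
\end{align}
The integral converges in mean square (Appendix~\ref{app:phases}).

\begin{theorem}
\label{thm:law}
For every $N$, every program $U$ and all $\Gamma_i>0$, the ideal anneal satisfies Eqs.~\eqref{eq:form} and \eqref{eq:bounds} with
\begin{equation}
\beta=\frac\pi\gamma,\qquad W(\sigma)=\left|\E\,e^{i\Phi_\sigma}\right|^2 .
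\label{eq:W}
\end{equation}
In particular, $P_+(\sigma)=e^{2\beta U(\sigma)}P_-(\sigma)$ for all $\sigma$.
\end{theorem}

The proof rotates the anneal into the complex plane, where the transverse field becomes the generator of the flips.

\paragraph*{Change of variable:}
Put $z=e^{-\gamma t}/\gamma$, $u=U(Z)/\gamma$ and $L=\sum_i\Gamma_i(X_i-1)$.
The matrix $L$ is negative semidefinite, its kernel is spanned by $\ket+$, and it generates the independent flips.
Writing the state as $\psi=e^{-iz\sum_i\Gamma_i}\chi$ turns the Schr\"odinger equation into
\begin{equation}
\frac{d\chi}{dz}=-i\left(L+\frac uz\right)\chi .
\label{eq:ode}
\end{equation}
The anneal runs from $z=R:=e^{-\gamma t_0}/\gamma$ down to $z=0$.
Solutions of this linear equation extend analytically to the quadrant $z=\rho e^{-i\theta}$, with $\rho>0$ and $0\le\theta\le\pi/2$.
Along a path with velocity $\dot z$, the squared norm $\|\chi\|^2$ changes at the rate
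\begin{equation}
2\,\mathrm{Im}(\dot z)\,\langle\chi,L\chi\rangle+2\,\mathrm{Im}(\dot z/z)\,\langle\chi,u\chi\rangle .
\label{eq:norm}
\end{equation}
The norm is thus constant on the real axis, and it does not increase as $z$ moves up the negative imaginary axis.
Along any part of the arc from $-i\rho$ to $\rho$, it grows by at most $e^{\pi\|u\|/2}$, whatever the radius.

\paragraph*{End of the anneal:}
These bounds show that every solution stays bounded as $z\to0$ in the quadrant.
The matrix $z^{iu}=\rho^{iu}e^{\theta u}$ is also bounded, and
\begin{equation}
\frac{d}{dz}\left(z^{iu}\chi\right)=-i\,z^{iu}L\chi .
\label{eq:origin}
\end{equation}
Hence $z^{iu}\chi$ has a limit at the origin that does not depend on $\theta$.
Comparing $\theta=0$ with $\theta=\pi/2$, component by component, gives
\begin{equation}
\lim_{\rho\to0}|\chi_\sigma(\rho)|^2=e^{\pi U(\sigma)/\gamma}\lim_{\rho\to0}|\chi_\sigma(-i\rho)|^2 .
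\label{eq:boltzmann}
\end{equation}
This is the source of the Boltzmann weight.

\paragraph*{Start of the anneal:}
Because $U$ has no constant term, $u\ket+$ is orthogonal to the kernel of $L$.
Let $v$ be the solution of $Lv=u\ket+$ orthogonal to that kernel, and put $\tilde\chi(z)=\ket+-v/z$.
Direct substitution gives
\begin{equation}
\frac{d\tilde\chi}{dz}+i\left(L+\frac uz\right)\tilde\chi=\frac{(1-iu)v}{z^2}.
\label{eq:residual}
\end{equation}
Let $\chi^R$ be the exact solution with $\chi^R(-iR)=\ket+$.
Apply Duhamel's formula to $\chi^R-\tilde\chi$ along the arc from $-iR$ to $R$.
The initial difference is $\|v\|/R$, the source is $O(R^{-2})$, the arc has length $\pi R/2$, and the propagator is bounded by $e^{\pi\|u\|/2}$.
Therefore $\|\chi^R(R)-\ket+\|=O(1/R)$.
Evolution on the real axis is unitary, so $\chi^R$ stays within $O(1/R)$ of the physical anneal that starts from $\ket+$ at $z=R$.

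\paragraph*{Imaginary axis:}
The vector $g(y)=\chi^R(-iy)$ satisfies
\begin{equation}
\frac{dg}{dy}=-\left(L+\frac{iu}{y}\right)g,\qquad g_\sigma(R)=2^{-N/2}.
\end{equation}
This is the backward Feynman--Kac equation of the Markov chain $\xi_y$ generated by $L$, so
\begin{equation}
g_\sigma(\rho)=2^{-N/2}\,\E\!\left[e^{\frac i\gamma\int_\rho^RU(\xi_y)\frac{dy}{y}}\;\middle|\;\xi_\rho=\sigma\right].
\end{equation}
Take the chain with components $\sigma_i\eta_i(y)$.
It has no flip before time $\rho$ with probability $1-O(\rho)$, so the conditioning can be dropped at a cost $O(\rho)$.
Subtracting the mean of $\eta_S$ in the exponent changes only a deterministic phase.
Thus
\begin{equation}
\lim_{\rho\to0}|g_\sigma(\rho)|^2=2^{-N}\left|\E\,e^{i\Phi^R_\sigma}\right|^2,
\end{equation}
where $\Phi^R_\sigma$ is defined by cutting off Eq.~\eqref{eq:Theta} at $y=R$.
Inserting this in Eq.~\eqref{eq:boltzmann} and letting $R\to\infty$ gives $P_+=2^{-N}e^{\beta U}W$.
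Replacing $U$ by $-U$ conjugates $\E\,e^{i\Phi_\sigma}$ and leaves $W$ unchanged.
Clearly $W\le1$, and the lower bound is derived in Appendix~\ref{app:phases}.
This completes the proof.

For $N=1$, $W$ does not depend on $\sigma$, so normalization gives $W=\operatorname{sech}(\beta\hin)$.
The error-free annealer then has exactly the linear Q-RBPN curve.
The value $\pi/\gamma$ also agrees with the first-order formula of Ref.~\cite{gyhm}, which for this schedule reads $2\int_0^\infty\sin(2\Gamma z)\,dz/(\gamma z)$.
Theorem~\ref{thm:law} shows that the part of $\ln P_+$ that is odd in $U$ receives no further correction, and it gives the even part to all orders.

\subsection{Illustration on a Pair of Qubits}

Three very different devices have the Q-RBPN curve $\heff=\beta\hin$ for all inputs.
The first is the coherent annealer of Theorem~\ref{thm:law}.
The second is a thermal sampler at inverse temperature $\beta$.
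The third is an adiabatic annealer with static field noise, which returns the maximizer of $U(\sigma)+\sum_i\nu_i\sigma_i$, where the $\nu_i$ are independent with distribution function $1/(1+e^{-2\beta\nu})$.
No amount of Q-RBPN data can tell these devices apart.

One coupler is enough to do so.
For $h>0$, consider
\begin{equation}
U=h(\sigma_1+\sigma_2)+2h\,\sigma_1\sigma_2 .
\end{equation}
This program equals $4h$ at $(+,+)$, $0$ at $(-,-)$ and $-2h$ at the other two outcomes.
Define
\begin{equation}
T=P_+(-,-)-P_-(-,-).
\end{equation}

For the coherent annealer and for the circuit, Eq.~\eqref{eq:law} gives $T=0$ for every $\beta$, so the test does not require $\beta$ to be calibrated.

For the thermal sampler, put $K=\beta h$.
Then $P_\pm(-,-)=1/\mathcal Z_\pm$ with $\mathcal Z_\pm=1+e^{\pm4K}+2e^{\mp2K}$.
Since
\begin{equation}
\mathcal Z_+-\mathcal Z_-=4\sinh(2K)\,(\cosh2K-1)>0,
\end{equation}
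we have $T<0$ at every finite positive temperature, and hence for every mixture of such temperatures.

For the noisy adiabatic annealer, compare the four values of the perturbed program.
Under $U$, the outcome $(-,-)$ wins when $\nu_1<h$, $\nu_2<h$ and $\nu_1+\nu_2<-2h$.
Under $-U$, it wins when $\nu_1<-h$ and $\nu_2<-h$.
The second region is strictly contained in the first, so $T>0$ for any noise with a positive density.

Table~\ref{tab:pair} evaluates the three cases at $e^{2\beta h}=4$.
For the last row, substituting $x=e^{2\beta\nu_1}$ gives $P_-(-,-)=1/25$ and
\begin{equation}
P_+(-,-)=\frac{4}{325}+\int_{1/64}^{4}\frac{dx}{(1+x)^2(1+16x)} .
\end{equation}
With $M$ shots per sign, the standard error of $T$ is at most $(2M)^{-1/2}$.
At the $8192$ shots that Ref.~\cite{suau} used for each QC input, both nonzero entries exceed six standard errors.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|}
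\hline
{\bf Device} & $T$\\
\hline\hline
Coherent anneal or circuit & $0$\\
\hline
Thermal sampler & $-\frac{54}{1015}\approx-0.053$\\
\hline
Adiabatic with field noise & $\frac{32}{225}\ln\frac{13}{4}-\frac{2}{25}\approx0.088$\\
\hline
\end{tabular}
\caption{Exact values of the two-qubit statistic $T$ at $e^{2\beta h}=4$. All of these devices have the same Q-RBPN curve.}
\label{tab:pair}
\end{table}

\subsection{Limitations}

No hardware data or simulations are reported here.
On QA hardware, a zero-error result requires a coherent anneal with a shaped schedule, and a given machine may not expose that control at the necessary speed.
The microsecond anneals of Ref.~\cite{suau} are not in this regime.

As with Q-RBPN, a violation of the law demonstrates an error, but agreement does not certify coherence.
A classical computer can sample the belief network above.
The two platforms also share only the law, since their factors $W$ differ in general.
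Finally, Eq.~\eqref{eq:heff} can be measured only on outcomes that occur under both signs, and these become rare when $\beta|U|$ is large.
The next section addresses this last point.

\section{Full-Chip Parameter Estimation}
\label{sec:chip}

The M-RBPN protocol runs $U$ and $-U$ for $M$ shots each, estimates the effective field, and plots it against the input.
As in Q-RBPN, the response and bias are the slope and intercept of an affine fit, and the saturations are the extreme values of the curve.
The simplest full-chip version divides the device into small uncoupled clusters and tests them in parallel.
Theorem~\ref{thm:law} then applies to each cluster at any coupling strength.
The protocol can also be run with all couplers active, in the following two ways.

\subsection{Data Requirements}

\paragraph*{Whole-chip curve:}
Pool the outcomes in a set $\cA$ and define $\heff(\cA)=\frac12\ln[P_+(\cA)/P_-(\cA)]$.
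By Eq.~\eqref{eq:form}, this lies between the smallest and largest values of $\beta U$ on $\cA$.
It is exactly $\beta U$ when $\cA$ is a level set.
If $\beta\Lambda\le1$ and $|U|\le x$ on $\cA$, then Eq.~\eqref{eq:bounds} gives
\begin{equation}
P_\pm(\cA)\ge p:=\tfrac12\,e^{-\beta x}\,2^{-N}|\cA| .
\end{equation}
For $0<\delta<1$, the Chernoff bound states that an event of probability at least $p$ has its frequency within a factor $1\pm\delta$ of its probability, except with probability $2e^{-Mp\delta^2/3}$.
Hence $M\ge3\ln(4/\alpha)/(p\delta^2)$ shots determine $\heff(\cA)$ to within $\tanh^{-1}\delta$ with confidence $1-\alpha$.
This holds on any graph, but the condition $\beta\Lambda\le1$ requires weaker couplings as the chip grows.

\paragraph*{Qubit-resolved curves:}
A local form of the law removes that requirement.
Let $U$ be an Ising program, and let $\tau$ be a pattern of the qubits other than $i$ within graph distance $r$ of $i$.
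Define
\begin{align}
m_\pm(\tau)&=\frac12\ln\frac{P_\pm(\sigma_i=+1\mid\tau)}{P_\pm(\sigma_i=-1\mid\tau)},\\
\heff_i(\tau)&=\frac{m_+(\tau)-m_-(\tau)}{2},\\
\hin_i(\tau)&=h_i+\sum_jJ_{ij}\tau_j .
\end{align}
Here $m_\pm$ is the Q-RBPN effective field of qubit $i$, conditioned on its surroundings.
Conditioning on neighborhoods is a standard device for learning Markov random fields \cite{bresler}.
The new point is that it applies to the output of a coherent anneal, and that the difference of the two signs isolates the program.

\begin{theorem}
\label{thm:local}
Let $U$ be an Ising program on a graph of maximum degree $D-1\ge1$, and suppose that
\begin{equation}
q:=61\,D^2\beta\max_S|c_S|\le1 .
\end{equation}
For every $r\ge2$, every qubit $i$ and every pattern $\tau$, the ideal anneal satisfies
\begin{equation}
\left|\heff_i(\tau)-\beta\,\hin_i(\tau)\right|\le2\,(q/e)^{r+1},
\label{eq:local}
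\end{equation}
and for the ideal circuit the left side is zero.
If every ball of radius $r$ contains at most $n$ qubits and $0<\delta<1$, then on either platform
\begin{equation}
M\ge\frac{3\cdot6^n}{\delta^2}\,\ln\frac{2^{n+2}N}{\alpha}
\label{eq:shots}
\end{equation}
shots per sign determine all of the $\heff_i(\tau)$ to within $\tanh^{-1}\delta$, simultaneously, with confidence $1-\alpha$.
\end{theorem}

The proof is given in Appendix~\ref{app:local}.
For a fixed degree and accuracy, the admissible coupling strength is independent of $N$, and the number of shots is $O(\log N)$.
The constants are not optimized, and the factor $6^n$ is large except on sparse subgraphs such as chains.

\subsection{Parameter Interpretation}

\paragraph*{Response:}
The error-free response of the annealer is fixed by the clock alone.
The amplitudes $\Gamma_i$ enter only through $W$.
They may differ between qubits, and may vary from shot to shot independently of the sign, without affecting Eq.~\eqref{eq:law}.
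If the annealer realizes $\pm\widetilde U$ when asked for $\pm U$, then Theorem~\ref{thm:law} gives $\heff=\beta\widetilde U$.
Gain errors, linear crosstalk and spurious couplings that follow the sign of the program are therefore reported without distortion.
In the setting of Theorem~\ref{thm:local}, the uniform average of $\heff_i(\tau)$ over $\tau$ gives $\beta h_i$, and that of $\tau_j\heff_i(\tau)$ gives $\beta J_{ij}$, to the same accuracy.
Each coupler thus receives its own response value.

\paragraph*{Bias:}
The error-free bias is zero for every program.
A thermal sampler also has a linear whole-chip curve, but its intercept is $\frac12\ln(\mathcal Z_-/\mathcal Z_+)$, where $\mathcal Z_\pm=\sum_\sigma e^{\pm\beta U(\sigma)}$.
This intercept vanishes on one qubit and is generally nonzero on interacting programs.
The bias therefore carries information about the sampling mechanism, as the statistic $T$ illustrates.

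\paragraph*{Positive / Negative Saturation:}
An error-free device has no plateau, and bounded static control noise cannot create one.
Suppose that the annealer realizes $\pm U+V$, where $V$ is a random program with $\|V\|\le V_{\max}$ and with the same distribution as $-V$.
Write $W_U$ for the factor belonging to $U$.
Theorem~\ref{thm:law}, the identity $W_{-U}=W_U$ and the symmetry of $V$ give
\begin{equation}
P_\pm(\sigma)=2^{-N}e^{\pm\beta U(\sigma)}\,\E_V\!\left[e^{\pm\beta V(\sigma)}W_{U+V}(\sigma)\right].
\end{equation}
It follows that $|\heff(\sigma)-\beta U(\sigma)|\le\beta V_{\max}$.
A curve that falls further from the line than this has another cause, such as readout error or energy exchange with the environment.

\section{Discussion \& Conclusion}
\label{sec:conclusion}

The Q-RBPN protocol compares isolated qubits against a linear law that annealers follow approximately because they are noisy.
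This work has shown that an exact version of that law holds for error-free devices of both kinds, on any number of interacting qubits.
The M-RBPN protocol retains the four metrics and the fixed-basis readout, extends them to couplers, and separates mechanisms that are indistinguishable on one qubit.
Its reference values are obtained by evaluating the program on the observed bit strings.

Theorem~\ref{thm:law} also has consequences for applications.
For Boltzmann sampling, it identifies $\ln W$ as the entire departure of an exponential anneal from the Gibbs distribution.
For optimization, $W\le1$ gives the bound $P_+(\sigma)\le2^{-N}e^{\pi U(\sigma)/\gamma}$ on every outcome, whatever the transverse-field amplitudes.

Two directions remain open.
One is to run the two-qubit test on annealers across the range from coherent to thermal operation.
The other is to establish the local law at stronger couplings and with a milder dependence on the size of the neighborhood.

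\appendix

\section{Moments of the Random Phases}
\label{app:phases}

The sign $\eta_S$ flips at Poisson rate $\lambda=\sum_{i\in S}\Gamma_i$.
Its mean is $e^{-2\lambda y}$, and its covariance at times $y$ and $y'$ is
\begin{equation}
e^{-2\lambda|y-y'|}-e^{-2\lambda(y+y')}\ge0 .
\end{equation}
Integrate this against $dy\,dy'/(yy')$.
Substituting $y=xy'$ on the region $y<y'$ and using Frullani's integral gives
\begin{equation}
2\int_0^1\ln\frac{1+x}{1-x}\,\frac{dx}{x}=\frac{\pi^2}{2}.
\end{equation}
The kernel is nonnegative and integrable, so the truncations of Eq.~\eqref{eq:Theta} converge in mean square.
The limit has mean zero and variance $\pi^2/2$.
This also justifies the limit $\E\,e^{i\Phi^R_\sigma}\to\E\,e^{i\Phi_\sigma}$ used in Theorem~\ref{thm:law}.

The variables $\Theta_S$ and $\Theta_{S'}$ are independent when $S\cap S'=\emptyset$.
Otherwise their covariance is at most $\pi^2/2$ in magnitude.
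Hence
\begin{equation}
\operatorname{Var}\Phi_\sigma\le\frac{\pi^2}{2\gamma^2}\sum_{S\cap S'\neq\emptyset}|c_S||c_{S'}|\le\frac12\beta^2\Lambda^2 .
\end{equation}
If $\Phi'_\sigma$ is an independent copy of $\Phi_\sigma$, then
\begin{equation}
W(\sigma)=\E\cos(\Phi_\sigma-\Phi'_\sigma)\ge1-\operatorname{Var}\Phi_\sigma ,
\end{equation}
which proves the lower bound in Eq.~\eqref{eq:bounds}.

Higher moments are needed in Appendix~\ref{app:local}.
Rescaling $y$ shows that all $\Theta_S$ have the law of a single variable $\Theta$.
The case $N=1$ of Theorem~\ref{thm:law} gives $|\E\,e^{ix\Theta}|^2=\operatorname{sech}(\pi x)$.
The difference of two independent copies of $\Theta$ therefore has density $\operatorname{sech}(x/2)/(2\pi)\le e^{-|x|/2}/\pi$.
Since $\Theta$ is centered, Jensen's inequality gives, for every integer $k\ge1$,
\begin{equation}
\E|\Theta|^k\le\E|\Theta-\Theta'|^k\le\frac4\pi\,2^kk!\le(3k)^k .
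\label{eq:moments}
\end{equation}

\section{Anneals of Finite Duration}
\label{app:finite}

Let $\Gamma_{\rm in}=e^{-\gamma t_0}\min_i\Gamma_i$ and $\Gamma_{\rm out}=e^{-\gamma t_1}\max_i\Gamma_i$.
The output of the finite anneal is within total variation distance
\begin{equation}
\epsilon=\left(1+\frac{\|U\|}{2\gamma}\right)\frac{\|U\|}{\Gamma_{\rm in}}+\frac{N\,\Gamma_{\rm out}}{\gamma}
\label{eq:finite}
\end{equation}
of the ideal one.

To see this, note that the gap of $L$ is $2\min_i\Gamma_i$, so $\|v\|/R\le\|U\|/(2\Gamma_{\rm in})$.
Start a second anneal from $\ket+$ at $R'>R$.
Equation~\eqref{eq:residual} and Duhamel's formula on the real axis show that its state $\chi(R)$ satisfies
\begin{equation}
\|\chi(R)-\ket+\|\le\frac{\|v\|}{R'}+(2+\|u\|)\frac{\|v\|}{R}.
\end{equation}
Letting $R'\to\infty$ gives the first term of Eq.~\eqref{eq:finite}.
After time $t_1$, in the interaction picture of $U(Z)$, the state moves by at most $\int_{t_1}^\infty e^{-\gamma t}\sum_i\Gamma_i\,dt$, which is bounded by the second term.
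The distance between two unit vectors bounds the total variation distance between their outcome distributions, so the claim follows.

For comparable amplitudes, a duration of order $\gamma^{-1}\ln[N(2+\|U\|/\gamma)/\epsilon]$ is therefore sufficient.
In Theorem~\ref{thm:local}, the finite duration changes each pattern probability by a relative amount of at most $6^n\epsilon$.

\section{Locality of the Response}
\label{app:local}

This appendix proves Theorem~\ref{thm:local}.
By Eq.~\eqref{eq:form}, the effective field of qubit $i$ conditioned on \emph{all} other qubits is
\begin{equation}
\pm\beta\,\hin_i+G,\qquad G=\frac12\ln\frac{W|_{\sigma_i=+1}}{W|_{\sigma_i=-1}},
\label{eq:full}
\end{equation}
with the same $G$ for both signs.
We first show that $G$ is bounded and depends only weakly on distant qubits.

\paragraph*{Circuit:}
The factors of Eq.~\eqref{eq:Wgate} that contain $\sigma_i$ belong to neighbors of $i$.
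Thus $G$ depends only on qubits within distance two of $i$.
Since $\ln\cosh$ is 1-Lipschitz, $|G|\le\beta\ell_i\le1/122$.

\paragraph*{Annealer:}
Give every qubit a field term, possibly zero, so that each qubit lies in at most $D$ terms.
Call two terms adjacent if they share a qubit.
A \emph{polymer} $\cP$ is a nonempty connected set of terms, and two polymers are incompatible if they share a qubit.
Define
\begin{equation}
w(\cP)=\E\prod_{S\in\cP}\left(e^{ic_S\sigma_S\Theta_S/\gamma}-1\right).
\end{equation}
Expanding the product over all terms and using the independence of the $\eta_i$ gives $\E\,e^{i\Phi_\sigma}=\Xi$.
Here $\Xi$ is the sum of $\prod w(\cP)$ over all families of mutually compatible polymers.

Finner's inequality \cite{finner} states that if functions $g_S$ of independent variables are such that each variable enters at most $D$ of them, then $\E\prod_S|g_S|\le\prod_S(\E|g_S|^D)^{1/D}$.
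With $|e^{ix}-1|\le|x|$ and Eq.~\eqref{eq:moments}, a polymer with $k$ terms satisfies
\begin{equation}
|w(\cP)|\le\left(\frac{3D\max_S|c_S|}{\gamma}\right)^k\le\left(\frac{q}{61D}\right)^k .
\end{equation}

Each term has fewer than $2D$ neighbors.
A connected set of $k$ terms containing a given term is determined by a breadth-first spanning tree, which selects $k-1$ of at most $2Dk$ neighbor slots.
There are therefore at most $\binom{2Dk}{k-1}\le(2eD)^{k-1}$ such sets.
It follows that at most $D(2eD)^{k-1}$ polymers with $k$ terms contain a given qubit.
Each of them covers at most $k+1$ qubits.

We use the Koteck\'y--Preiss theorem \cite{kp} in the following form.
Suppose that nonnegative functions $a$ and $d$ satisfy, for every $\cP$,
\begin{equation}
\sum_{\cP'\not\sim\cP}|w(\cP')|\,e^{a(\cP')+d(\cP')}\le a(\cP),
\label{eq:kp}
\end{equation}
where $\not\sim$ denotes incompatibility.
Then $\Xi\neq0$ and $\ln\Xi=\sum_C\phi(C)$.
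The sum runs over \emph{clusters}, which are sets of polymers connected by incompatibility, and $\phi(C)$ depends only on the weights in $C$.
Moreover, with $d(C)=\sum_{\cP'\in C}d(\cP')$, the clusters containing a polymer incompatible with $\cP$ satisfy $\sum_C|\phi(C)|e^{d(C)}\le a(\cP)$.

Take $a(\cP)$ to be the number of qubits in $\cP$, and $d(\cP)=k\ln(e/q)$.
The polymers through any one qubit contribute at most
\begin{multline}
\sum_{k\ge1}D(2eD)^{k-1}\left(\frac{q}{61D}\right)^ke^{k+1}\left(\frac eq\right)^k\\
=\frac12\sum_{k\ge1}\left(\frac{2e^3}{61}\right)^k<1
\end{multline}
to the left side of Eq.~\eqref{eq:kp}, so the condition holds.
Applying the conclusion to the polymer formed by the field term of qubit $i$ gives, for every $\sigma$,
\begin{equation}
\sum_{C\ni i}|\phi(C)|\,e^{d(C)}\le1 .
\label{eq:cluster}
\end{equation}

Since $\ln W=2\,\mathrm{Re}\ln\Xi$, and clusters that avoid $i$ do not depend on $\sigma_i$,
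\begin{equation}
G=\mathrm{Re}\sum_{C\ni i}\left[\phi(C)|_{\sigma_i=+1}-\phi(C)|_{\sigma_i=-1}\right].
\end{equation}
Equation~\eqref{eq:cluster} gives $|G|\le2/e$.
Let $G_r(\tau)$ be the contribution of the clusters contained in the ball of radius $r$ around $i$.
Every other cluster through $i$ has at least $r+1$ terms, so
\begin{equation}
|G-G_r(\tau)|\le2\,(q/e)^{r+1}.
\end{equation}

\paragraph*{Conditioning on a neighborhood:}
The probability $P_\pm(\sigma_i=+1\mid\tau)$ is an average of fully conditioned probabilities, and the effective field is an increasing function of the probability.
By Eq.~\eqref{eq:full}, $m_\pm(\tau)$ therefore lies within $2(q/e)^{r+1}$ of $\pm\beta\hin_i(\tau)+G_r(\tau)$.
Taking half the difference cancels $G_r$ and proves Eq.~\eqref{eq:local}.
For the circuit, $G$ is a function of $\tau$ alone, and the error is zero.

\paragraph*{Number of shots:}
On both platforms, the field in Eq.~\eqref{eq:full} has magnitude at most $1/122+2/e<3/4$.
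Every fully conditioned probability is then at least $1/(1+e^{3/2})>1/6$.
By the chain rule, every pattern on at most $n$ qubits has probability at least $6^{-n}$.
There are at most $2^{n+1}N$ choices of a sign, a ball and a pattern on that ball.
Under Eq.~\eqref{eq:shots}, the Chernoff bound and a union bound show that all of their frequencies are within a factor $1\pm\delta$ of their probabilities, with confidence $1-\alpha$.
Each estimate of $m_\pm(\tau)$, and hence of $\heff_i(\tau)$, is then in error by at most $\frac12\ln\frac{1+\delta}{1-\delta}=\tanh^{-1}\delta$.

\end{document}
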